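# Toggling on paths, their powers and their blow-ups: all linear homomesies and a glide symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joseph and Roby proved that, when the independent sets of a path are toggled from left to right, mirror-image vertices occur equally often in every orbit. Hanaoka and Sadahiro extended this to powers of paths. We extend it to all uniform clique blow-ups of powers of paths. For this whole family, including the path itself, we determine every homomesic linear statistic. For the path we prove that the histories of mirror-image vertices are translates of one another, which also gives nonlinear homomesies. Finally, we disprove a conjectured analogue for fence posets.

## 1. Results

### Setting

Fix integers $m,q\ge1$ and $n\ge m+1$. Consider the graph on $[n]\times[q]$ in which distinct vertices $(j,c)$ and $(j',c')$ are adjacent when $|j-j'|\le m$. This is the $m$th power of a path with every vertex replaced by a $q$-clique. The path is the case $m=q=1$.

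*Toggling* a vertex removes it from an independent set if it is present. Otherwise it adds the vertex, provided the result is independent. Let $\varphi$ toggle all vertices in lexicographic order.

Write an independent set as a word $x\in\{0,\dots,q\}^n$ whose nonzero entries are more than $m$ apart. Site $j$ is *empty* if $x_j=0$ and *occupied* otherwise. Toggling $(j,1),\dots,(j,q)$ in turn gives a map $w_j$. It adds $1$ to $x_j$ modulo $q+1$ if all other sites within distance $m$ are empty, and otherwise does nothing. This is a form of whirling [JPR]. We have $\varphi=w_n\cdots w_1$.

Let $\chi_{j,c}$ be the indicator function of the vertex $(j,c)$, and put $\chi_j=\chi_{j,1}$. A statistic is *homomesic* if it has the same average on every orbit, and *$\mu$-mesic* if that average is $\mu$.

### Previous results

- For $m=q=1$, Joseph and Roby [JR] proved Propp's conjecture that $\chi_j-\chi_{n+1-j}$ is $0$-mesic. They proved it for every *Coxeter element*, meaning the product of the toggles in any order, and they described the orbits.
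- Hanaoka and Sadahiro [HS] proved the same homomesy for $\varphi$ when $q=1$ and $m$ is arbitrary. This is the strongest extension I know.
- The boundary homomesy in Theorem 1(c) below follows from [EFG, Theorem 7.5].
- The case $m=q=1$ is equivalent to rowmotion on zigzag posets [JR, §5]. For fences, which include zigzags, Mertin and Poznanović [MP] raise the question of describing all homomesic linear statistics. They determine the subspace explained by toggleability statistics, which has dimension $2$ for a zigzag.

### New results

**Theorem 1.** For all $n,m,q$ as above, the following statistics are homomesic under $\varphi$:

- (a) $\chi_{j,c}-\chi_j$, with average $0$;
- (b) $\chi_j-\chi_{n+1-j}$, with average $0$;
- (c) $\chi_1+q(\chi_1+\dots+\chi_{m+1})$, with average $1$;
- (d) $R_i-R_0$ for $0<i<m$, with average $0$, where $R_i=\sum_{j\equiv i\ (\mathrm{mod}\ m)}(\chi_j-\chi_1)$.

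Conversely, these statistics span the space of all homomesic real linear combinations of the $\chi_{j,c}$. This space has dimension
$$nq-\left\lfloor\frac{n-m}{2}\right\rfloor .$$
If $m=1$, the same holds for the product of $w_1,\dots,w_n$ in any order.

To my knowledge, (b) is new for $q\ge2$, and (d) and the converse are new for all parameters. In particular, the linear homomesies found in [JR] span all of those on the path. Equivalently, the homomesic combinations of order ideal indicators for rowmotion on an $n$-element zigzag form a space of dimension $\lfloor n/2\rfloor+1$.

The last sentence of the theorem fails for $m=2$. For $n=4$ and $q=1$, toggling in the order $1,2,4,3$ has the orbit $\{1\},\{2\},\{4\}$, which violates (b).

For the path, the equality of sums in [JR] comes from an equality of sequences. Write $j^*=n+1-j$ and $S^*=\{j^*:j\in S\}$. Let $\tau_o$ and $\tau_e$ toggle all odd and all even vertices, respectively.

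**Theorem 2.** Let $m=q=1$, and let $S$ be an independent set.

1. For every Coxeter element $\gamma$ and every $j$, there is an integer $\delta$ such that
$$\chi_{j^*}(\gamma^{t+\delta}S)=\chi_j(\gamma^tS)\qquad\text{for all }t\in\mathbb Z.$$
2. There is an integer $r$ with $0\le r\le(n-1)/2$ such that the alternating product $\cdots\tau_o\tau_e\tau_o$ with $3(n-1)-4r$ factors sends $S$ to $S^*$.

Consequently, under $\tau_e\tau_o$ and for **every** function $f$, the statistic $f(S)-f(S^*)$ is $0$-mesic if $n$ is odd, and $f(S)-f(\tau_oS^*)$ is $0$-mesic if $n$ is even.

Summing part 1 over a period recovers the main theorem of [JR].

The proofs use the following description of the orbits. For a tuple $\mathbf a$, let $|\mathbf a|$ be its sum, and let $\psi(\mathbf a)$ be the number of cyclic rotations that fix it.

**Theorem 3.** Apart from one orbit of size $(m+1)q+1$, the orbits of $\varphi$ correspond bijectively to the following data:

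- an integer $r\ge1$ and a tuple $\lambda\in\{0,\dots,q-1\}^r$;
- tuples $\mathbf k\in\{0,\dots,m-1\}^{r+1}$ and $\mathbf v\in\mathbb Z_{\ge0}^r$, each taken up to rotation, with $(m+1)r+|\mathbf k|+m|\mathbf v|=n-1$.

The corresponding orbit has size
$$\frac{r(r+1)(q+1)+rq|\mathbf k|+(r+1)\bigl((m+1)q+1\bigr)|\mathbf v|}{\psi(\mathbf k)\,\psi(\mathbf v)}.$$

The snake method of Section 2 comes from Haddadan [Had] and [JR], and the map $\Theta$ below is the generalized rotation of [HS]. I claim no novelty for the case $q=1$ of Sections 2 and 3, including Theorem 3.

Section 6 disproves a conjecture of Elizalde, Plante, Roby and Sagan [EPRS] on fences.

## 2. Labelled snakes

Fix a trajectory $x^t=\varphi^t(x^0)$, $t\in\mathbb Z$. *Sweep $t$* is the passage from $x^{t-1}$ to $x^t$. Sites outside $[n]$ count as empty.

Call $(t,j)$ a *birth* in column $j$ if $x^t_j=1$. Site $j$ is then occupied in $x^t,\dots,x^{t+q-1}$ and is emptied in sweep $t+q$. The definition of $\varphi$ gives, for $j\in[n]$:

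> **(R)** $(t,j)$ is a birth if and only if sites $j-m,\dots,j-1$ are empty in $x^t$ and sites $j,\dots,j+m$ are empty in $x^{t-1}$.

A *step* is a move $(t,j)\to(t+q,j+1)$. A *jump with label* $\lambda\in\{0,\dots,q-1\}$ is a move $(t,j)\to(t+\lambda,j+m+1)$.

**Lemma 4.** Let $(t,j)$ be a birth.

1. If $j<n$, exactly one step or jump leads from $(t,j)$ to a birth.
2. If $j>1$, exactly one step or jump leads from a birth to $(t,j)$.
3. Sites $j-m,\dots,j$ are empty in $x^{t+q}$. If $j=n$ or the move in part 1 is a jump, then so are sites $j+1,\dots,j+m$.

*Proof.* Just after site $j$ is emptied in sweep $t+q$, all sites within distance $m$ of it are empty. If $j<n$, site $j+1$ is therefore filled next, unless site $j+m+1$ is occupied in $x^{t+q-1}$. That exception occurs exactly when column $j+m+1$ has a birth at a time in $[t,t+q-1]$. Such a birth is unique, and it blocks all of the sites $j+1,\dots,j+m$ in this sweep. This proves parts 1 and 3.

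Just before site $j$ is filled in sweep $t$, all sites within distance $m$ of it are empty. So the preceding update left site $j-1$ empty. Either that update emptied it, or it was already empty and was blocked, necessarily by site $j-m-1$. These cases are exclusive. The first says that $(t-q,j-1)$ is a birth. The second says that column $j-m-1$ has a birth, again unique, at a time in $[t-q+1,t]$. ∎

The births are thus partitioned into *snakes* running from column $1$ to column $n$. A snake with $r$ jumps has labels $\lambda=(\lambda_1,\dots,\lambda_r)$. Its *gap vector* $g=(g_0,\dots,g_r)$ records the numbers of steps before, between and after the jumps. We have
$$|g|+(m+1)r=n-1.\tag{1}$$

Define $\Theta(g)=g$ if $r=0$. For $r\ge1$, define
$$\Theta(g)=\begin{cases}(g_0-m,g_1,\dots,g_{r-1},g_r+m)&\text{if }g_0\ge m,\\ (g_1,\dots,g_r,g_0)&\text{if }g_0<m.\end{cases}$$

**Lemma 5.** Suppose a snake with data $(g,\lambda)$ starts at $(t,1)$, and put $k=\min(g_0,m)$. Then the next snake starts at time $t+(k+1)q+1$ and has data $(\Theta(g),\lambda)$.

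Note that the labels keep their order while the shape rotates.

*Proof.* The old snake contains $(t+iq,1+i)$ for $0\le i\le k$. So each of $x^t,\dots,x^{t+(k+1)q-1}$ has an occupied site in $[1,m+1]$. By Lemma 4(3), $x^{t+(k+1)q}$ has none. Now (R) gives the starting time.

If $r=0$, then $g_0=n-1\ge m$. Hence the following two cases are exhaustive.

*Case 1: $g_0\ge m$.* We show by induction that if $(s,j)$ is on the old snake and $j\ge m+1$, then $(s+q+1,j-m)$ is on the new snake. This holds for $j=m+1$. A jump from $(s+q+1,j-m)$ would land in column $j+1$ at a time in $[s+q+1,s+2q]$.

- Suppose the old snake steps from $(s,j)$. Then site $j+1$ is occupied in $x^{s+q},\dots,x^{s+2q-1}$. By (R) the new snake cannot jump, so it steps.
- Suppose the old snake jumps with label $\ell$. By Lemma 4(3), applied at the end of that jump, sites $j+1,\dots,j+m+1$ are empty in $x^{s+\ell+q}$. Site $j-m$ is occupied in $x^{s+\ell+q+1}$, so sites $j-m+1,\dots,j$ are empty there. By (R), the new snake jumps with label $\ell$.

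The new snake therefore copies the old one until it reaches column $n-m$. There is then no room for a jump, so it ends with $m$ steps.

*Case 2: $g_0=k<m$ and $r\ge1$.* We show by induction that if $(s,j)$ is on the old snake after exactly $i\ge1$ jumps, then
$$(s',j')=(s+q+1-\lambda_i,\ j-k-m-1)$$
is on the new snake. This holds at the end of the first jump, where $(s',j')=(t+(k+1)q+1,1)$.

A jump from $(s',j')$ would land in column $j-k$ at a time in $[s',s'+q-1]$. This interval contains $s+q+1$ and is contained in $[s+1,s+2q]$.

- Suppose the old snake steps from $(s,j)$. Then site $j$ or $j+1$ is occupied in each of $x^s,\dots,x^{s+2q-1}$. Both sites lie in $[j-k,j-k+m]$. By (R) the new snake cannot jump, so it steps.
- Suppose the old snake jumps, or $j=n$. By Lemma 4(3), sites $j-k,\dots,j-k+m$ are empty in $x^{s+q}$. Site $j'$ is occupied in $x^{s+q+1}$, so the $m$ sites after it are empty there. By (R), the new snake jumps to $(s+q+1,j-k)$, with label $\lambda_i$. If the old snake jumped to $(s+\lambda_{i+1},j+m+1)$, this is the point that the induction requires. If $j=n$, the new snake is now in column $n-k$ and ends with $k$ steps.

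In both cases the new data are $(\Theta(g),\lambda)$. ∎

**Lemma 6.** Sending a state $x^0$ with $x^0_1=1$ to the data of the snake through $(0,1)$ is a bijection onto the set of all pairs $(g,\lambda)$ satisfying (1).

*Proof.* By Lemma 5, the data determine all later snakes. They therefore determine $x^t$ for large $t$, and hence $x^0$. So the map is injective.

The two sets also have the same size. Given a state with $x_1=1$, place a jump with label $x_j-1$ ending at each occupied site $j>1$, and fill the remaining space with steps. This is a bijection between the two sets. ∎

Every orbit contains a birth, and hence a snake. So the orbits of $\varphi$ correspond to pairs consisting of a cycle of $\Theta$ and a tuple of labels.

## 3. The cycles of $\Theta$

*Proof of Theorem 3.* The case $r=0$ gives one orbit, of size $(m+1)q+1$ by Lemma 5.

Let $r\ge1$. Write $g_i=mu_i+k_i$ with $0\le k_i<m$, and put
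$$\mathbf k=(k_0,\dots,k_r),\qquad \mathbf v=(v_0,\dots,v_{r-1})=(u_0+u_r,u_1,\dots,u_{r-1}).$$
Then $g$ is equivalent to the triple $(\mathbf k,\mathbf v,u_0)$, where $0\le u_0\le v_0$.

If $u_0>0$, then $\Theta$ lowers $u_0$ by one and fixes $\mathbf k$ and $\mathbf v$. If $u_0=0$, then $\Theta$ rotates both $\mathbf k$ and $\mathbf v$ one place to the left, and resets $u_0$ to the new first entry of $\mathbf v$.

The lengths $r+1$ and $r$ are coprime. So in $r(r+1)$ rotations, every pair of offsets $(a,b)\in\mathbb Z/(r+1)\times\mathbb Z/r$ occurs exactly once. With indices read cyclically, the gap vectors visited are
$$\bigl(k_a+mu,\ \ k_{a+1}+mv_{b+1},\ \dots,\ k_{a+r-1}+mv_{b+r-1},\ \ k_{a+r}+m(v_b-u)\bigr),\tag{2}$$
for all $a$, all $b$, and $0\le u\le v_b$. Hence cycles correspond to pairs of rotation classes, and the list (2) covers its cycle $\psi(\mathbf k)\psi(\mathbf v)$ times.

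By Lemma 5, the entries with a given $(a,b)$ account for
$$v_b\bigl((m+1)q+1\bigr)+(k_a+1)q+1$$
sweeps. Summing over $(a,b)$ gives the formula for the size. ∎

**Lemma 7.** For $1\le i\le r$, the sums $g_0+\dots+g_{i-1}$ and $g_{r-i+1}+\dots+g_r$ have the same distribution on each cycle of $\Theta$.

*Proof.* In (2), each sum has two parts. The first is a sum of $i$ cyclically consecutive entries of $\mathbf k$. It depends only on $a$ and has the same distribution in both cases. The second depends only on $(b,u)$. In the two cases it is $m$ times
$$u+v_{b+1}+\dots+v_{b+i-1}\qquad\text{and}\qquad v_{b-i+1}+\dots+v_{b-1}+(v_b-u).$$
Put $V_i(z)=\sum_b z^{v_b+\dots+v_{b+i-1}}$, with $V_0=r$. Summing the geometric series in $u$ shows that both displayed quantities have generating function $\bigl(V_{i-1}(z)-zV_i(z)\bigr)/(1-z)$. ∎

## 4. Proof of Theorem 1

### The listed statistics are homomesic

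Fix an orbit $\mathcal O$, and count births, snakes and jumps modulo its period. Let $C_j$ be the number of births in column $j$. Every $\chi_{j,c}$ has orbit sum $C_j$, which proves (a).

The snake in Lemma 5 has exactly $k+1$ births in the first $m+1$ columns. Therefore $|\mathcal O|=C_1+q(C_1+\dots+C_{m+1})$, which proves (c).

Put $G=n-m-2$. For $0\le e\le G$, let $\beta_e$ be the number of jumps that start in column $e+1$. The $i$th jump of a snake has
$$e=g_0+\dots+g_{i-1}+(i-1)(m+1),$$
and the $i$th jump from the end has
$$G-e=g_{r-i+1}+\dots+g_r+(i-1)(m+1).$$
So Lemma 7 gives $\beta_e=\beta_{G-e}$.

Now let $f=\sum_j a_j\chi_j$, and put
$$A_e=a_{e+2}+\dots+a_{e+m+1},\qquad p(e)=A_e+A_{G-e}.$$
A snake visits every column except those that it jumps over. Hence
$$\sum_{x\in\mathcal O}f(x)=C_1\sum_ja_j-\sum_e\beta_eA_e=C_1\sum_ja_j-\frac12\sum_e\beta_e\,p(e).\tag{3}$$

The statistics in (b) and (d) have $\sum a_j=0$. In (b) we have $A_e=-A_{G-e}$. In (d) we have $A_e=0$, since $m$ consecutive columns meet each residue class once. So (3) proves (b) and (d).

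### The converse

**Proposition 8.** The statistic $f=\sum a_j\chi_j$ is $0$-mesic if and only if $\sum a_j=0$ and $p(e)=0$ for $0\le e\le G$.

*Proof.* Sufficiency follows from (3). Suppose $f$ is $0$-mesic. The orbit with $r=0$ gives $\sum a_j=0$. Then $\sum_e\beta_ep(e)=0$ on every orbit.

We may assume $G\ge0$. For $0\le e\le G$, put
$$F(e)=p(e)+p(e-m)+p(e-2m)+\cdots,$$
summing over nonnegative arguments. It suffices to prove $F=0$.

**Orbits with one jump.** Write $G=k_0+k_1+mv$ with $0\le k_0,k_1<m$ and $v\ge0$. Any $k_0\le\min(m-1,G)$ can occur. By (2),
$$F(k_0+mv)+F(k_1+mv)=0.$$
The two terms are the sums of $p$ over the full residue classes of $k_0$ and $k_1$ in $[0,G]$. They are equal, because $p(e)=p(G-e)$. So the sum of $p$ over every residue class is zero.

Put $M=G-m$. It follows that $F(e)=0$ for $e>M$. For $0\le e\le M$ we have $F(M-e)=p(e+m)+p(e+2m)+\cdots$, and so
$$F(M-e)=-F(e).\tag{4}$$
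If $M\le0$ we are done. Otherwise write $M=\rho+mU$ with $1\le\rho\le m$ and $U\ge0$. We will show that also $F(M-e)=F(e)$.

**Orbits with two jumps.** A snake contributes $p(g_0)+p(g_2)$ to $\sum_e\beta_ep(e)$. By Lemma 7 the two terms have the same total. So (2) gives
$$\sum_{a=0}^2\bigl(F(k_a+mv_0)+F(k_a+mv_1)\bigr)=0\tag{5}$$
whenever $0\le k_a<m$, $v_0,v_1\ge0$ and $|\mathbf k|+m(v_0+v_1)=M-1$.

Fix $d\in\{0,1,2\}$ and $0\le v\le U-d$. For $0\le k\le\rho+dm$, define
$$h(k)=F(mv+k)-F(mv+\rho+dm-k).$$
Clearly $h(\rho+dm-k)=-h(k)$. Taking $(v_0,v_1)=(v,U-d-v)$ in (5) and using (4), we obtain
$$h(k_0)+h(k_1)+h(k_2)=0\quad\text{if }0\le k_a<m\text{ and }k_0+k_1+k_2=\rho+dm-1.\tag{6}$$

*Take $d=0$.* The triples $(0,k,\rho-1-k)$ with $0\le k<\rho$ give $h(k+1)=h(k)+h(0)$. Thus $-h(0)=h(\rho)=(\rho+1)h(0)$, and so $h=0$. That is,
$$F(mv+k)=F(mv+\rho-k)\qquad(0\le k\le\rho,\ \ 0\le v\le U).\tag{7}$$

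*Take $d=1$.* By (7), for $0\le k\le\rho$ we have
$$h(k)=F(mv+k)-F(m(v+1)+k)=h(\rho-k).$$
The triples $(0,k,\rho+m-1-k)$ with $\rho\le k<m$ give $h(k+1)=h(k)+h(0)$. Since $h(\rho)=h(0)$ and $h(m)=-h(\rho)$, we get $(m-\rho+2)h(0)=0$. So $h$ vanishes at $0$ and on $[\rho,m]$.

For $0<k<\rho$, the triple $(m-1,k,\rho-k)$ gives $2h(k)=-h(m-1)$. If $0<m-1<\rho$, taking $k=m-1$ shows that $h(m-1)=0$. Otherwise we know this already. Thus $h=0$ on $[0,m]$, which says
$$F(mv+k)=F(m(v+1)+k)\qquad(0\le k\le\rho,\ \ 0\le v\le U-1),\tag{8}$$
$$F(mv+k)=F(mv+\rho+m-k)\qquad(\rho<k<m,\ \ 0\le v\le U-1).\tag{9}$$

*Take $d=2$.* By (9), for $\rho<k<m$ we have
$$h(k)=F(mv+k)-F(m(v+1)+k)=h(\rho+m-k).$$
The triple $(m-1,k,\rho+m-k)$ gives $2h(k)=-h(m-1)$. If this range of $k$ is nonempty, it contains $m-1$, so $h$ vanishes on it. Hence
$$F(mv+k)=F(m(v+1)+k)\qquad(\rho<k<m,\ \ 0\le v\le U-2).\tag{10}$$

Finally, let $e=mv+k\in[0,M]$ with $0\le k<m$.

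- If $k\le\rho$, then $M-e=m(U-v)+\rho-k$. So (7) and (8) give $F(M-e)=F(e)$.
- If $k>\rho$, then $M-e=m(U-1-v)+\rho+m-k$. So (9) and (10) give the same conclusion.

Together with (4), this proves $F=0$. ∎

### Spanning and dimension

Take any homomesic linear statistic. After subtracting statistics from (a), (c) and (b), we may assume that it is a $0$-mesic sum $\sum a_j\chi_j$ with $a_j=a_{n+1-j}$. Then $A_e=A_{G-e}$, so Proposition 8 gives $A_e=0$ for all $e$.

Consequently there are numbers $b_i$, for $i\in\mathbb Z/m$, with $\sum b_i=0$ and $a_j=b_{j\bmod m}$ for $1<j<n$. Subtract $\sum b_iR_i$, which lies in the span of (d). The remainder involves only $\chi_1$ and $\chi_n$, and its coefficients sum to zero. It is therefore a multiple of $\chi_1-\chi_n$. So (a)–(d) span.

The linear forms $\sum a_j,A_0,\dots,A_G$ are independent, because their first variables are distinct. Thus Proposition 8 imposes $1+\lfloor(n-m)/2\rfloor$ independent conditions on $a_1,\dots,a_n$. Statistic (c) adds one dimension, and the statistics (a) add $n(q-1)$. The total is $nq-\lfloor(n-m)/2\rfloor$.

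### Other orders when $m=1$

This is the column-shifting argument of [JR]. Let $\gamma$ be the product of the $w_j$ in some order. Put $\epsilon_1=0$. Put $\epsilon_{j+1}=\epsilon_j$ if $\gamma$ applies $w_j$ before $w_{j+1}$, and $\epsilon_{j+1}=\epsilon_j+1$ otherwise. For a trajectory $y^t=\gamma^t(y^0)$, set
$$x^t_j=y_j^{\,t+\epsilon_j}.\tag{11}$$

The update that produces $x_j^t$ sees the neighbouring values $x^t_{j-1}$ and $x^{t-1}_{j+1}$, exactly as under $\varphi$. The same reasoning applies in the other direction. So (11) is a bijection between the trajectories of $\gamma$ and those of $\varphi$. It preserves periods and the orbit sums of all $\chi_{j,c}$. This completes the proof of Theorem 1. ∎

## 5. The glide symmetry of the path

*Proof of Theorem 2.* Consider a trajectory of $\varphi$ whose snakes have $r$ jumps. Writing $1$ for a step and $2$ for a jump, each snake is a word of length $K=n-1-r$. By Lemma 5, the next word is its left rotation. The next snake starts $3$ sweeps later if the first letter is $1$, and $2$ sweeps later if it is $2$.

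Choose the time origin so that a snake starts at time $0$. Extend its word periodically in both directions. Let $s_a$, for $a\in\mathbb Z$, be the partial sums, so that $s_0=0$ and $s_{a+K}=s_a+n-1$.

Snake number $a$ starts at time $4a-s_a$. A letter $\ell$ advances the time by $2-\ell$ and the column by $\ell$. So the births are exactly the points
$$P(a,b)=\bigl(2a+2b-s_b,\ \ 1+s_b-s_a\bigr),\qquad a\le b\le a+K.$$
A related two-index structure for cycle graphs appears in [DJMM].

The map $(a,b)\mapsto(b,a+K)$ permutes this index set. If $P(a,b)=(t,j)$, substitution gives
$$P(b,a+K)=(t+j+2K-n,\ \ n+1-j).$$
Therefore
$$x^t_j=x_{j^*}^{\,t+n+j-2-2r}\qquad\text{for all }t\text{ and }j.\tag{12}$$
Combining (12) with (11) proves part 1, with
$$\delta=n+j-2-2r+\epsilon_{j^*}-\epsilon_j.$$

For $\gamma=\tau_e\tau_o$ we have $\epsilon_j=\lfloor(j-1)/2\rfloor$. Put $H=3(n-1)-4r$. Then $\delta=\lceil H/2\rceil$ if $j^*$ is odd, and $\delta=\lfloor H/2\rfloor$ if $j^*$ is even. These are exactly the numbers of times that the alternating product with $H$ factors updates site $j^*$. So that product sends $S$ to $S^*$, which proves part 2.

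Since $H\equiv n-1\pmod 2$, every orbit of $\tau_e\tau_o$ is permuted by $S\mapsto S^*$ when $n$ is odd, and by $S\mapsto\tau_oS^*$ when $n$ is even. The last assertion follows. ∎

**Example.** In [JR], the $\varphi$-orbit of $1010100101$ is the example of an orbit that is not closed under reversal. It has size $15$, with $n=10$ and $r=3$. Vertex $3$ is present at times $0,2,6,10$, and vertex $8$ at times $5,7,11,15$. The shift is $5$, as in (12).

## 6. The analogue for fences is false

The fence $\breve F(a^s)$ has elements $z_1,\dots,z_{as-1}$ with
$$z_1<\dots<z_a>\dots>z_{2a}<\cdots .$$
Elizalde, Plante, Roby and Sagan [EPRS] conjectured that, for odd $s$, order ideal cardinality is homomesic under rowmotion on this poset. Mertin and Poznanović [MP] connect this conjecture to the analogue of Theorem 1(b) for antichain indicators of opposite elements.

**Proposition 9.** Under rowmotion on $\breve F(3^{11})$, order ideal cardinality is not homomesic. Moreover, opposite elements need not occur equally often in the antichains of an orbit.

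*Proof.* This is a finite calculation, using the encoding behind the tilings of [EPRS]. Rowmotion sends an antichain to the set of minimal elements outside the ideal that it generates.

The fence has eleven maximal chains, called segments. Segments $i$ and $i+1$ share $z_{3i}$, which is a peak for odd $i$ and a valley for even $i$. Encode an antichain by one symbol for each segment:

- $0$ if the antichain misses the segment;
- $1$ or $2$ if it contains the lower or the upper unshared element;
- $\mathsf p$ or $\mathsf v$ if it contains the shared peak or the shared valley.

By definition, rowmotion replaces $22$ by $\mathsf{pp}$ on two segments that share a peak. It replaces $00$ by $\mathsf{vv}$ on two segments that share a valley. Simultaneously, every other symbol changes by
$$0\to1,\qquad1\to2,\qquad2\to0,\qquad\mathsf p\to0,\qquad\mathsf v\to1.$$

Start from $\{z_2,z_5,z_{11},z_{15},z_{21},z_{31}\}$. Iterating the rule returns to this antichain after $237$ steps. Here are some checkpoints.

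| time | word | time | word |
|---|---|---|---|
| 0 | `2101pppp001` | 120 | `1vv21121210` |
| 1 | `02120000112` | 150 | `020020210vv` |
| 30 | `222121pp120` | 180 | `21pp0000000` |
| 60 | `21222212210` | 210 | `210222pppp2` |
| 90 | `20111122010` | 237 | `2101pppp001` |

The next table lists every occurrence of a shared element in this period. Together with the initial word, it specifies the whole orbit.

| $i$ | times at which $z_{3i}$ is in the antichain | count $N_i$ |
|---|---|---|
| 1 | 31, 35, 39, 97, 110, 114, 118, 140, 171, 193, 197, 201 | 12 |
| 2 | 24, 28, 41, 63, 94, 99, 103, 107, 120, 124, 137, 142, 155, 168, 173, 186, 190, 203 | 18 |
| 3 | 18, 22, 44, 48, 61, 66, 79, 92, 97, 127, 131, 135, 140, 145, 149, 153, 158, 162, 166, 171, 176, 180, 184, 206 | 24 |
| 4 | 15, 50, 54, 58, 63, 68, 72, 76, 81, 85, 89, 94, 102, 115, 137, 142, 155, 168, 173, 208, 221 | 21 |
| 5 | 0, 13, 21, 61, 66, 79, 92, 100, 105, 109, 113, 118, 122, 126, 140, 171, 179, 211, 215, 219, 224 | 21 |
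| 6 | 2, 6, 10, 18, 23, 36, 49, 63, 97, 102, 115, 128, 176, 181, 221, 226, 230, 234 | 18 |
| 7 | 0, 16, 21, 26, 30, 34, 39, 43, 47, 52, 87, 91, 95, 100, 131, 135, 166, 170, 174, 179, 184, 197, 210, 224 | 24 |
| 8 | 5, 9, 13, 18, 23, 36, 49, 54, 58, 62, 84, 97, 137, 159, 163, 176, 181, 186, 190, 194, 199, 203, 207, 212 | 24 |
| 9 | 3, 16, 21, 52, 65, 78, 82, 140, 153, 157, 179, 184, 197, 210, 215, 219, 223, 236 | 18 |
| 10 | 18, 67, 71, 75, 142, 146, 150, 181, 212, 225, 229, 233 | 12 |

The opposite elements $z_{12}$ and $z_{21}$ occur $21$ and $24$ times. This proves the second assertion.

Peaks occur $99$ times in total, and valleys $93$ times. On segment $i$, each of the symbols $0,1,2$ occurs $(237-N_{i-1}-N_i)/3$ times, where $N_0=N_{11}=0$. We now add up the sizes of the ideals in the orbit.

- The symbols $1$ and $2$ contribute one and two unshared elements, for a total of $11\cdot237-2(99+93)$.
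- Each occurrence of a peak contributes that peak and four unshared elements, for a total of $5\cdot99$.
- A valley is missing from an ideal exactly when it belongs to the next antichain. So valleys contribute $5\cdot237-93$.

The sum is $16\cdot237+18$. The fence is self-dual and has $32$ elements, so the average size over all of its ideals is $16$. This orbit has a different average, so cardinality is not homomesic. ∎

## References

- [DJMM] C. Defant, M. Joseph, M. Macauley, A. McDonough, *Torsors and tilings from toric toggling*, Algebr. Comb. 7 (2024), 1695–1729.
- [EFG] D. Einstein, M. Farber, E. Gunawan, M. Joseph, M. Macauley, J. Propp, S. Rubinstein-Salzedo, *Noncrossing partitions, toggles, and homomesies*, Electron. J. Combin. 23(3) (2016).
- [EPRS] S. Elizalde, M. Plante, T. Roby, B. Sagan, *Rowmotion on fences*, arXiv:2108.12443.
- [Had] S. Haddadan, *Some instances of homomesy among ideals of posets*, arXiv:1410.4819.
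- [HS] E. Hanaoka, T. Sadahiro, *A generalization of rotation of binary sequences and its applications to toggle dynamical systems*, arXiv:1909.01125.
- [JPR] M. Joseph, J. Propp, T. Roby, *Whirling injections, surjections, and other functions between finite sets*, arXiv:1711.02411.
- [JR] M. Joseph, T. Roby, *Toggling independent sets of a path graph*, Electron. J. Combin. 25(1) (2018), P1.18.
- [MP] A. Mertin, S. Poznanović, *Toggleability spaces of fences*, Electron. J. Combin. 31(4) (2024), P4.46.
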